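\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\newtheorem{COROL}[THEOREM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THEOREM]{Definition}
\theoremstyle{remark}
\newtheorem{REMARK}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[A Short Proof of the Clustering Theorem]{A Short Proof of the Clustering Theorem\\ for the 1D Euler-Alignment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leslie and Tan described the finite- and infinite-time clusters of entropy solutions to the 1D Euler-alignment system in terms of the convex envelope of a flux built from the initial data. We give a short proof of their theorem that starts from the entropy inequality and uses neither particle approximations nor gradient flows. The proof does not need their local convexity assumption on the flux or their heavy-tail assumption on the communication protocol.
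\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Euler-alignment system}
We consider the hydrodynamic counterpart of the Cucker--Smale model \cite{CS} on the real line:
\begin{equation}\label{e:EA}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)=\rho\,\big(\phi*(\rho u)\big)-\rho u\,(\phi*\rho).
\end{cases}
\end{equation}
The density $\rho$ and velocity $u$ start from data $(\rho^0,u^0)$, and $\phi\ge0$ is the communication protocol. One calls $\phi$ \emph{heavy-tailed} if $\int_1^\infty\phi=\infty$, and \emph{weakly singular} if it is locally integrable and $\phi(r)\ge\kappa r^{-\beta}$ for small $r>0$, with $\kappa>0$ and $0<\beta<1$. Put
\[
\Phi(x)=\int_0^x\phi(r)\dd r,\qquad \psi^0=u^0+\Phi*\rho^0 .
\]

For regular solutions, concentration of mass is governed by the monotonicity of $\psi^0$. When $\phi$ is bounded, regularity persists exactly when $\psi^0$ is nondecreasing \cite{CCTT}. Intervals on which $\psi^0$ is constant can collapse in infinite time \cite{LLST}, or in finite time if $\phi$ is weakly singular \cite{Tan}. Leslie and Tan \cite{LT24} extended this picture to weak solutions, and their theorem is the subject of this paper.

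\subsection{Entropy solutions and the scalar balance law}
Let $\rho^0$ be a compactly supported probability measure and let $u^0\in L^\infty(\mathrm{d}\rho^0)$. To a family of probability measures $\rho(t)$ with $\rho(0)=\rho^0$ we attach the functions
\[
M(x,t)=-\tfrac12+\rho(t)\big((-\infty,x]\big),\qquad
X(m,t)=\inf\{x: M(x,t)\ge m\},\qquad F=\Phi*\rho .
\]
Thus $X(m,t)$ is the position of the \emph{mass label} $m\in(-\frac12,\frac12]$. It is nondecreasing and left-continuous in $m$. With $X^0=X(\cdot,0)$, the \emph{flux} is the Lipschitz function
\begin{equation}\label{e:A}
A(k)=\int_{-1/2}^k\psi^0(X^0(m))\dd m,\qquad k\in I:=[-\tfrac12,\tfrac12].
\end{equation}

The \emph{entropy solution} of \eqref{e:EA} is selected through the balance law $\p_tM+\p_xA(M)=F\,\p_xM$. By \cite[Sections 2 and 5]{LT23}, there is exactly one family $\rho(t)$ with the following properties.
\begin{itemize}
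\item[(E1)] The map $t\mapsto M(\cdot,t)$ is continuous from $[0,\infty)$ to $L^1_{\mathrm{loc}}(\R)$, and $\supp\rho(t)$ stays bounded on bounded time intervals.
\item[(E2)] If $\eta:I\to\R$ is convex and Lipschitz and $q'=\eta'A'$, then
\begin{equation}\label{e:entropy}
\p_t\eta(M)+\p_xq(M)\le F\,\p_x\eta(M)\qquad\text{in }\mathcal D'(\R\times(0,\infty)).
\end{equation}
\end{itemize}
These defining properties are all that we use about the solution.

\subsection{Terminology for clusters}
The following notions are those of \cite{LT24}.

\begin{DEF}
A \emph{$t$-cluster} is a maximal nonempty interval $(m',m'']$ on which $X(\cdot,t)$ is constant. Equivalently, it is a nonempty interval $(M(x-,t),M(x,t)]$. It is also called a \emph{finite-time cluster}, or an \emph{initial cluster} if $t=0$, and it is a cluster \emph{at} each of its points.

Suppose that $m$ lies in an interval $J=(m',m'']$ or $J=(m',m'')$ with $\diam X(J,t)\to0$ as $t\to\infty$. The largest such $J$ is the \emph{infinite-time cluster at $m$}.
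\end{DEF}

\begin{DEF}
Let $A^{**}$ be the largest convex function below $A$ on $I$.
\begin{itemize}
\item The \emph{subcritical region} $\Sigma_+$ consists of the labels $m$ such that $A^{**}$ is affine on no interval $(m',m]$ with $m'<m$.
\item The \emph{critical region} $\Sigma_0$ is the union of the intervals $(m',m'']$ on which $A$ is affine and equal to $A^{**}$.
\item The \emph{supercritical region} is $\Sigma_-=\{A>A^{**}\}$.
\end{itemize}
For a label $m\notin\Sigma_+$, let $L(m)$ be the largest interval $(m',m'']\ni m$ on which $A^{**}$ is affine.
\end{DEF}

\subsection{Standing assumptions and the main theorem}
We assume the following throughout.
\begin{itemize}
\item[(A1)] The protocol $\phi$ is nonnegative, even, locally integrable, and nonincreasing on $(0,\infty)$.
\item[(A2)] The data $(\rho^0,u^0)$ are as above, and $M$ satisfies (E1) and (E2).
\end{itemize}
We write $D^0=\diam\supp\rho^0$ and use the convention $1/0=\infty$.

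\begin{THEOREM}\label{t:main}
Let $m\in(-\frac12,\frac12]$.
\begin{itemize}
\item[\textnormal{I.}] If $m\in\Sigma_+$, then $m$ belongs to no finite-time or infinite-time cluster.
\item[\textnormal{II.}] If $m$ and $\widetilde m$ (possibly equal) lie in the same component of $\Sigma_-$, then one $t$-cluster contains both of them for every sufficiently large $t$.
\item[\textnormal{III.}]
\begin{itemize}
\item[\textnormal{(i)}] Let $\phi$ be bounded or, more generally, let $\int_0^1\mathrm{d}r/\Phi(r)=\infty$. Then every finite-time cluster is either an initial cluster contained in $\Sigma_0$, or a subset of $(m_-,m_+]$ for some component $(m_-,m_+)$ of $\Sigma_-$.
\item[\textnormal{(ii)}] Let $\phi$ be heavy-tailed or, more generally, let $\Phi\not\equiv0$. If $m\notin\Sigma_+$, then the infinite-time cluster at $m$ exists and equals $L(m)$.
\item[\textnormal{(iii)}] Let $\phi$ be weakly singular or, more generally, let $\int_0^1\mathrm{d}r/\Phi(r)<\infty$. If $m\notin\Sigma_+$, then $L(m)$ is the $t$-cluster at $m$ for every sufficiently large $t$.
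\end{itemize}
\end{itemize}
\end{THEOREM}

\begin{REMARK}\label{r:statement}
This is \cite[Theorem 1.7]{LT24} under weaker hypotheses. That paper also assumes that $A$ is convex near each point of $\p\Sigma_-$, and it requires a heavy tail in both III(ii) and III(iii).

The wording of III(i) differs at one endpoint. For a cluster at $m$, the second alternative is stated in \cite{LT24} with $m\in\Sigma_-$. This follows from our statement unless $m=m_+$, and that case has to be allowed, as it is in \cite[Section 5.1]{LT24}. For example, take $\phi\equiv0$, $\rho^0=\frac12(\delta_{-1}+\delta_1)$ and $u^0(\pm1)=\mp1$. Then $A(m)=\frac12-|m|$, and the label $\frac12$ lies in a cluster but in neither $\Sigma_0$ nor $\Sigma_-$.
\end{REMARK}

\begin{REMARK}
We know of two earlier proofs. Leslie and Tan \cite{LT24} prove each assertion for sticky particles, starting from an induction over collisions, and then pass to the limit along discretizations adapted to that assertion. The closest work to ours is that of Galtung \cite{Gal}, who derives the clustering results from the evolution of $X$. He constructs $X$ as an $L^2$ gradient flow by the theory of maximal monotone operators, obtains stickiness and projection formulas through a particle approximation, and shows that the flow yields an entropy solution. His theory also covers square-integrable data, which we do not consider.

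The proof below needs none of these constructions. The equation of motion (Lemma~\ref{l:chord}) is read off from \eqref{e:entropy}. A single identity for three labels, \eqref{e:gap}, gives the estimates for I, II and III(i). A single diameter estimate (Lemma~\ref{l:contract}) gives III(ii), III(iii) and the stickiness that we need.

Several ideas are borrowed. Lemma~\ref{l:chord} expresses the Rankine--Hugoniot and Oleinik conditions in mass coordinates. In substance it is known from \cite{BG,NS,CG}, and from \cite{Gal} for \eqref{e:EA}; we include a direct proof. Our differential inequalities have particle analogues in \cite{LT24}, where centers of mass of adjacent intervals are used to prove III(i). The subadditivity of $\Phi$ is used in \cite{Gal}, which also discusses thin tails. The Osgood-type condition in part III is familiar from the aggregation equation \cite{BCL}. The contribution of this paper is the proof, and we claim no priority for the weaker hypotheses.
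\end{REMARK}

\subsection{Outline of the paper}
In Section~\ref{s:prelim} we show that the motion at time $t$ is driven by a modified flux $A_t$ with $A^{**}\le A_t\le A$. Sections~\ref{s:sub}, \ref{s:super} and \ref{s:crit} deduce parts I, II and III, in that order.

\section{Preliminaries}\label{s:prelim}

\subsection{Convexity and the alignment term}
Call $m\in I$ a \emph{contact point} if $A(m)=A^{**}(m)$. We use the standard facts that $A^{**}$ is continuous, that $\pm\frac12$ are contact points, and that $A^{**}$ is affine on the closure of each component of the open set $\Sigma_-$. The endpoints of such a component are contact points. So are the endpoints of each $L(m)$, since otherwise $L(m)$ could be enlarged.

By (A1), $\Phi$ is odd, continuous and nondecreasing. On $[0,\infty)$ it is concave, hence subadditive. It follows that $F(\cdot,t)$ is continuous and
\begin{equation}\label{e:F}
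\rho(t)\big([x,y]\big)\,\Phi(y-x)\le F(y,t)-F(x,t)\le2\Phi(y-x),\qquad x\le y.
\end{equation}
Indeed, the middle term is the integral of $\int_{x-z}^{y-z}\phi\ge0$ against $\rho(t)(\mathrm{d}z)$. Each of the two half-lines contributes at most $\Phi(y-x)$ to $\int_{x-z}^{y-z}\phi$. For $z\in[x,y]$, this integral equals $\Phi(y-z)+\Phi(z-x)\ge\Phi(y-x)$.

\subsection{The entropy condition in mass coordinates}
Call $m\in I$ \emph{free at time $t$} if it is not an interior point of a $t$-cluster. The free labels form the closure of the range of $M(\cdot,t)$. Define $A_t:I\to\R$ by replacing $A$ with its chord over each $t$-cluster:
\[
A_t=A\ \text{ at free labels},\qquad A_t\ \text{ is affine on the closure of each $t$-cluster}.
\]
Chords of $A$ lie above the convex function $A^{**}$, so $A_t\ge A^{**}$. By \eqref{e:A}, $A$ is already affine on initial clusters, so $A_0=A$. We abbreviate $F(X(m,t),t)$ to $F(X)$.

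\begin{LEMMA}\label{l:chord}
On bounded time intervals, $X(m,\cdot)$ is Lipschitz uniformly in $m$. For almost every $t>0$,
\begin{equation}\label{e:sandwich}
A^{**}\le A_t\le A\quad\text{on } I,
\end{equation}
and
\begin{equation}\label{e:motion}
\frac{\mathrm{d}}{\mathrm{d}t}\int_a^bX\dd m=A_t(b)-A_t(a)-\int_a^bF(X)\dd m\qquad\text{for all }[a,b]\subseteq I.
\end{equation}
\end{LEMMA}

We call these times \emph{regular}. Note that \eqref{e:sandwich} also holds at $t=0$.

\begin{proof}
\textbf{Step 1: the Lipschitz bound.} Since $X(m,t)\le x$ if and only if $m\le M(x,t)$, every Lipschitz function $f$ on $I$ satisfies
\begin{equation}\label{e:layer}
f(M(x,t))=f(-\tfrac12)+\int_If'(m)\,\mathbf 1_{\{X(m,t)\le x\}}\dd m .
\end{equation}
Let $\mu_t[g]$ denote the push-forward of the measure $g\dd m$ under $X(\cdot,t)$. Differentiating \eqref{e:layer} in $x$ gives $\p_xf(M)=\mu_t[f']$, so \eqref{e:entropy} reads
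\begin{equation}\label{e:entropy2}
\p_t\eta(M)\le-\mu_t\big[\eta'\,(A'-F(X))\big].
\end{equation}

Fix $T>0$. By (E1), $|A'-F(X)|\le C$ for $t\le T$ and some constant $C$. The choices $\eta(m)=\pm m$ give $\pm\p_tM\le C\p_xM$. Hence $M(x+Ct,t)$ is nondecreasing in $t\in[0,T]$, and $M(x-Ct,t)$ is nonincreasing. This holds first in distributions, and then pointwise by (E1) and right-continuity in $x$. In terms of $X$, it says that $|X(m,t)-X(m,s)|\le C|t-s|$.

\textbf{Step 2: the choice of times.} By Step 1 and Fubini's theorem, $\psi:=\p_tX+F(X)$ is defined for almost every $(m,t)$ and is bounded for $t\le T$. We may now differentiate \eqref{e:layer} in $t$, in distributions, to get $\p_t\eta(M)=-\mu_t[\eta'\p_tX]$. Insert this in \eqref{e:entropy2} and test in $x$ against a countable dense family of nonnegative functions. For each $\eta$ and almost every $t$, we find
\begin{equation}\label{e:positive}
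\mu_t\big[\eta'\,(\psi-A')\big]\ge0\quad\text{as a measure on }\R .
\end{equation}
Fix $t>0$ such that $\p_tX(m,t)$ exists for almost every $m$, and \eqref{e:positive} holds for $\eta(m)=\pm m$ and for $\eta(m)=(k-m)_+$ with every rational $k\in I$. Almost every $t$ qualifies. Put
\[
B(k)=\int_{-1/2}^k\psi(m,t)\dd m .
\]
By dominated convergence, \eqref{e:motion} holds with $B$ in place of $A_t$. It remains to show that $B\le A$ and $B=A_t$.

\textbf{Step 3: identification of $B$.} For $\eta(m)=(k-m)_+$, the measure in \eqref{e:positive} has total mass $A(k)-B(k)$. Hence $B\le A$ at rational points, and on all of $I$ by continuity.

The choices $\eta(m)=\pm m$ give $\mu_t[\psi-A']=0$. Evaluating this measure on $(-\infty,x]$ shows that $B=A$ at $M(x,t)$. By continuity, $B=A$ at every free label.

Finally, let $m_1<m_2$ be points of one $t$-cluster at which $\p_tX$ exists. The nonnegative function $X(m_2,\cdot)-X(m_1,\cdot)$ vanishes at $t$, so its derivative vanishes there too. Thus $\psi(m_1,t)=\psi(m_2,t)$. Therefore $B$ is affine on each $t$-cluster, and $B=A_t$.
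\end{proof}

\subsection{The gap between two centers of mass}
Given $a<b<c$ in $I$, and writing $\fint$ for a mean value, set
\[
G(t)=\fint_b^cX\dd m-\fint_a^bX\dd m,\qquad
S[f]=\frac{f(c)-f(b)}{c-b}-\frac{f(b)-f(a)}{b-a}.
\]
Then $0\le G(t)\le\diam X((a,c),t)$, and $G(t)=0$ exactly when $X(\cdot,t)$ is constant on $(a,c]$. If $f$ is convex, then $S[f]\ge0$, with equality exactly when $f$ is affine on $[a,c]$.

At regular times, \eqref{e:motion} gives
\begin{equation}\label{e:gap}
G'=S[A_t]-E,\qquad\text{where}\quad 0\le E:=\fint_b^cF(X)\dd m-\fint_a^bF(X)\dd m\le2\Phi(G).
\end{equation}
For the bounds on $E$, apply \eqref{e:F} with $x=X(m_1,t)$ and $y=X(m_2,t)$, average over $(m_1,m_2)\in(a,b)\times(b,c)$, and use Jensen's inequality.

\section{Separation in the subcritical regime}\label{s:sub}

Suppose that the middle label $b$ is a contact point. By \eqref{e:sandwich}, $A_t-A^{**}$ is nonnegative and vanishes at $b$, so $S[A_t]\ge S[A^{**}]\ge0$ at regular times and at $t=0$. Then \eqref{e:gap} yields
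\begin{equation}\label{e:lower}
G'\ge S[A^{**}]-2\Phi(G)\qquad\text{for almost every }t.
\end{equation}

\begin{PROP}\label{p:sep}
If $A^{**}$ is not affine on $[a,c]$, then $\inf_{t\ge0}\diam X((a,c),t)>0$.
\end{PROP}

\begin{proof}
The interval $(a,c)$ cannot lie in $\Sigma_-$, so it contains a contact point $b$. We have $S[A]\ge S[A^{**}]>0$. Thus $A$ is not affine on $[a,c]$, so $X^0$ is not constant on $(a,c]$, and $G(0)>0$. Choose $r>0$ with $2\Phi(r)\le S[A^{**}]$. By \eqref{e:lower}, $G'\ge0$ almost everywhere on $\{G<r\}$. Hence $G(t)\ge\min\{G(0),r\}$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part I]
By Proposition~\ref{p:sep}, $A^{**}$ is affine on every finite- or infinite-time cluster. A cluster at $m$ contains an interval $(m',m]$ with $m'<m$, so it can exist only if $m\notin\Sigma_+$.
\end{proof}

\section{Finite-time collapse in the supercritical region}\label{s:super}

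\subsection{Contraction and stickiness}
We first show that an interval of labels cannot spread out if the flux lies above its chord there.

\begin{LEMMA}\label{l:contract}
Let $a<c$ in $I$, and let $\ell$ be the affine function that agrees with $A$ at $a$ and $c$. If $A\ge\ell$ on $[a,c]$, then the diameter $d(t)=X(c,t)-X(a+,t)$ of $X((a,c],t)$ is locally Lipschitz and satisfies
\begin{equation}\label{e:contract}
d'\le-(c-a)\,\Phi(d)\qquad\text{for almost every }t.
\end{equation}
\end{LEMMA}

\begin{proof}
For small $\e>0$, put $d_\e=\fint_{c-\e}^cX\dd m-\fint_a^{a+\e}X\dd m$. These functions are uniformly Lipschitz on bounded time intervals, satisfy $0\le d_\e\le d$, and tend to $d$ as $\e\to0$. By Fatou's lemma, it suffices to prove that
\[
\limsup_{\e\to0}d_\e'(t)\le-(c-a)\,\Phi(d(t))
\]
at each regular time $t$. If $d(t)=0$, then $d_\e$ has a minimum at $t$, and both sides vanish.

If $d(t)>0$, then $(a,c)$ contains a free label $b$. Consider $w=A_t-\ell$ on $[a,c]$. At free labels, $w=A-\ell\ge0$, whereas $w(a)\le0$ and $w(c)\le0$ by \eqref{e:sandwich}. Moreover, $w$ is affine on every interval with no free label in its interior. Consequently
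\[
w\ge w(a)\ \text{ on }[a,b],\qquad w\ge w(c)\ \text{ on }[b,c].
\]
The slope of $\ell$ cancels when we compute $d_\e'$ from \eqref{e:motion}, leaving
\[
d_\e'=\frac{w(c)-w(c-\e)}{\e}+\frac{w(a)-w(a+\e)}{\e}
-\Big(\fint_{c-\e}^cF(X)\dd m-\fint_a^{a+\e}F(X)\dd m\Big).
\]
For small $\e$, both quotients are nonpositive. The term in parentheses tends to $F(X(c,t),t)-F(X(a+,t),t)$. This is at least $(c-a)\Phi(d(t))$ by \eqref{e:F}, because $[X(a+,t),X(c,t)]$ carries mass at least $c-a$.
\end{proof}

\begin{COROL}\label{c:sticky}
Let $s$ be zero or a regular time, and let $(a,c]$ be an $s$-cluster. Then $X(\cdot,t)$ is constant on $(a,c]$ for every $t\ge s$.
\end{COROL}

\begin{proof}
On $[a,c]$ we have $\ell=A_s\le A$. So $d$ is nonincreasing by Lemma~\ref{l:contract}, and $d(s)=0$.
\end{proof}

\subsection{A bound on the collapse time}

\begin{PROP}\label{p:free}
If $b$ is free at time $t>0$, then $(A-A^{**})(b)\le D^0/(4t)$.
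\end{PROP}

\begin{proof}
We may assume that $b$ lies in a component $(a,c)$ of $\Sigma_-$. Let $s<t$ be regular. By Corollary~\ref{c:sticky}, $b$ is free at time $s$, so $A_s(b)=A(b)$. By \eqref{e:sandwich}, $A_s=A$ at the contact points $a$ and $c$ as well. Since $A^{**}$ is affine on $[a,c]$ and $c-a\le1$, we obtain from \eqref{e:gap} that
\[
G'(s)\le S[A]=S[A-A^{**}]=-\Big(\frac1{b-a}+\frac1{c-b}\Big)(A-A^{**})(b)\le-4(A-A^{**})(b).
\]
Integrate over $(0,t)$, and use $G(0)\le D^0$ and $G(t)\ge0$.
\end{proof}

The example in Remark~\ref{r:statement}, with $b=0$ and $t\uparrow1$, shows that the constant $4$ is optimal.

\begin{proof}[Proof of Theorem \ref{t:main}, part II]
Let $K\subset\Sigma_-$ be the closed interval with endpoints $m$ and $\widetilde m$, and let $h=\min_K(A-A^{**})>0$. For $t>D^0/(4h)$, no label in $K$ is free. Being connected, $K$ then lies in the interior of a single $t$-cluster.
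\end{proof}

\section{The role of the protocol: the critical regime}\label{s:crit}

\subsection{Bounded communication: confinement of finite-time clusters}

\begin{proof}[Proof of Theorem \ref{t:main}, part III(i)]
If $\phi$ is bounded, then $\Phi(r)\le\|\phi\|_\infty r$ for $r\ge0$, so $\int_0^1\mathrm{d}r/\Phi(r)=\infty$. We assume only the latter condition.

Let $(a,c]$ be a $t$-cluster. If $(a,c)\subseteq\Sigma_-$, the second alternative holds. Otherwise $(a,c)$ contains a contact point $b$, and \eqref{e:lower} gives $G'\ge-2\Phi(G)$. If $G(0)$ were positive, then $G$ would need a time of at least $\frac12\int_0^{G(0)}\mathrm{d}r/\Phi(r)=\infty$ to reach zero. Since $G(t)=0$, we conclude that $G(0)=0$.

Thus $(a,c]$ lies in an initial cluster. By Corollary~\ref{c:sticky} and the maximality of $(a,c]$, it equals that cluster. In particular, $A$ is affine on $[a,c]$. There the function $A-A^{**}$ is concave, nonnegative, and zero at the interior point $b$, so it vanishes identically. Hence $(a,c]\subseteq\Sigma_0$.
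\end{proof}

\subsection{Nonzero communication: infinite-time clustering}
For the remaining two statements, fix $m\notin\Sigma_+$ and write $L(m)=(a,c]$. By Proposition~\ref{p:sep}, every finite- or infinite-time cluster at $m$ is contained in $L(m)$. It therefore suffices to show that $d(t)=\diam X(L(m),t)$ tends to zero in case (ii), and vanishes for large $t$ in case (iii).

Since $a$ and $c$ are contact points, the chord of $A$ over $[a,c]$ is $A^{**}$, which lies below $A$. So $d$ satisfies \eqref{e:contract}, and $d(0)\le D^0$.

\begin{proof}[Proof of Theorem \ref{t:main}, part III(ii)]
By \eqref{e:contract}, $d$ decreases to a limit $d_\infty\ge0$ with $\Phi(d_\infty)=0$. Since $\Phi\not\equiv0$ is concave and nondecreasing on $[0,\infty)$, it is positive on $(0,\infty)$. Hence $d_\infty=0$.
\end{proof}

\subsection{Weakly singular communication: finite-time clustering}

\begin{proof}[Proof of Theorem \ref{t:main}, part III(iii)]
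If $\phi$ is weakly singular, then $\Phi(r)\ge\kappa r^{1-\beta}$ for small $r>0$, so $\int_0^1\mathrm{d}r/\Phi(r)<\infty$. We assume only the latter condition. As long as $d>0$, \eqref{e:contract} shows that $\int_0^{d(t)}\mathrm{d}r/\Phi(r)$ decreases at a rate of at least $c-a$. Since $d$ is nonincreasing, it follows that
\[
d(t)=0\qquad\text{for all}\quad t\ge\frac1{c-a}\int_0^{D^0}\frac{\mathrm{d}r}{\Phi(r)}.\qedhere
\]
\end{proof}

\end{document}
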